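\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in, right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{A short proof that collapsibility is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tancer's theorem that collapsibility
of $3$-dimensional simplicial complexes is NP-complete. The reduction uses six
tetrahedra for each clause and one disk for each variable. It needs no Bing's
houses and no other gadgets.
\end{abstract}

\section{Introduction}

No algorithm can tell whether a finite simplicial complex is contractible; this
follows from work of Novikov, see~\cite[\S 10]{VKF74}. Whitehead's
collapsibility is a combinatorial substitute for contractibility: it asks
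whether the complex can be reduced to a vertex by deleting free faces. This can
be decided by exhaustive search, but Tancer~\cite{Tan16} showed that it is hard
already in dimension three. The purpose of this paper is a simpler proof of his
result.

\begin{theorem}[Tancer]
\label{t:main}
The problem of deciding collapsibility of $3$-dimensional simplicial complexes
is NP-complete.
\end{theorem}

A list of the collapses is a certificate of polynomial size, so the problem is
in NP. We prove hardness by a reduction from $3$-satisfiability, whose
NP-completeness is the only outside result that we use.

\heading{Previous work.}
In dimension two, collapsibility can be tested greedily~\cite{JP06,MF08}.
Malgouyres and Franc\'{e}s~\cite{MF08} proved NP-completeness of collapsing a
$3$-complex to a graph. Tancer's proof extends their construction. It has four
kinds of gadgets (literal, conjunction, clause and disk gadgets), built from
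variants of Bing's house with two or three rooms, and it takes over a part of
their analysis from~\cite{MF08}. The theorem is also the topic of the
thesis~\cite{Ari24}.

Related gadgets gave NP-hardness of shellability~\cite{GPPTW19}, and
Santamar\'{\i}a-Galvis and Woodroofe~\cite{SW21} simplified that proof by
introducing complexes called turbines. Pat\'{a}k and Tancer~\cite{PT22} combined
turbines, modified Bing's houses and bipyramids into another proof of
Theorem~\ref{t:main}. Their result is stronger, since their complexes embed in
$\mathbb{R}^3$; we make no such claim for ours.

\heading{Links to earlier gadgets.}
The plan of making choices in $3$-dimensional pieces and testing them with
$2$-dimensional pieces that block one another comes from~\cite{MF08,Tan16}. Our
clause gadget is a union of two copies of the bipyramid that serves as the
variable gadget in~\cite{PT22}, and we collapse it essentially as is done there.
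Our variable gadget runs three times along one edge, as Zeeman's dunce
hat~\cite{Zee64} does. Hachimori's dunce hat with a free edge~\cite{Hac00}
appears in the hardness proofs of~\cite{BR19,SW21}. The simplification here
comes from exchanging the roles of variables and clauses, and from a parity
invariant that controls all collapses of the tetrahedra at once.

We explain the idea in Section~\ref{s:approach} and build the gadgets in
Sections~\ref{s:disks} and~\ref{s:construction}. Theorem~\ref{t:main} is proved
in Section~\ref{s:collapse}, using two explicit collapsing sequences that are
listed in Section~\ref{s:sequences}.

\section{Preliminaries}

\heading{Simplicial complexes.}
All complexes are finite abstract simplicial complexes, presented to an
algorithm by listing their faces. We write $uv$ for the face $\{u,v\}$,
$\sigma v$ for $\sigma\cup\{v\}$, and so on. For complexes $A$ and $B$ with no
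common vertex, the \emph{join} $A*B$ consists of all faces $\alpha\cup\beta$ with
$\alpha\in A$ and $\beta\in B$, the empty face being allowed. If $B$ is a single
vertex, this is a \emph{cone} over $A$.

\heading{Collapsibility.}
Suppose that $\tau$ is the only face of $K$ that properly contains a nonempty
face $\sigma$. Then $\tau$ has one vertex more than $\sigma$, and removing the
pair $(\sigma,\tau)$ from $K$ is an \emph{elementary collapse}. For example, an
edge lying in exactly one triangle can be removed together with that triangle.
The complex $K$ \emph{collapses} to $L$ if a sequence of elementary collapses
leads from $K$ to $L$. It is \emph{collapsible} if it collapses to a vertex. A
tree collapses to any of its vertices by pruning leaves.

In~\cite{Tan16}, a single step may remove all faces containing $\sigma$ whenever
$\sigma$ lies in a unique maximal face $\tau\ne\sigma$. This gives the same
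notion. Indeed, fix $v\in\tau\setminus\sigma$ and remove the pairs
$(\eta,\eta v)$ with $\sigma\subseteq\eta\subseteq\tau\setminus\{v\}$ in order of
decreasing size.

\section{The approach}
\label{s:approach}

In~\cite{Tan16,PT22}, the tetrahedra choose the values of the variables, and
each clause is tested by a $2$-complex with three free edges. We let the
tetrahedra choose one literal in every clause instead, in the spirit of Karp's
reduction to the clique problem~\cite{Kar72}. It then remains to test, for each
variable $x$, that $x$ is not chosen or $\bar x$ is not chosen. A disjunction of
two conditions can be tested by a single disk.

Every literal $\ell$ is represented by an edge $o\ell$ at a common vertex $o$.
Every clause has a cycle, its \emph{rim}, and while the rim is intact, the clause
blocks the edge of at least one of its literals. The disk of $x$ is attached
along all the rims, so no rim can be broken until a triangle has been removed
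from every disk. Before that, the disk of $x$ can be entered only through $ox$
or $o\bar x$.

\section{Disks attached along closed walks}
\label{s:disks}

A \emph{closed walk} is a cyclic sequence of vertices $W=(w_0,\dots,w_{k-1})$
with $k\ge3$ and $w_i\ne w_{i+1}$, where indices are taken modulo $k$. Its
\emph{edges} are the pairs $w_iw_{i+1}$. The \emph{multiplicity} of an edge $e$ is
the number of indices $i$ with $e=w_iw_{i+1}$.

We attach a disk along $W$ using the standard triangulation by a ring of
triangles around a cone. Take new vertices $u_0,\dots,u_{k-1},z$, and let $D(W)$
consist of the triangles
\[
s_i=w_iw_{i+1}u_i,\qquad t_i=w_{i+1}u_iu_{i+1},\qquad u_iu_{i+1}z
\qquad(0\le i<k)
\]
and their faces. The new vertices, and all faces containing one of them, are
called \emph{inner}. The other nonempty faces of $D(W)$ are the vertices and
edges of~$W$.

An edge of $W$ of multiplicity $r$ lies in exactly $r$ triangles of $D(W)$.
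Every inner edge lies in exactly two: it contains some $u_i$, and the link of
$u_i$ is the $5$-cycle $w_i,w_{i+1},u_{i+1},z,u_{i-1}$.

\begin{lemma}
\label{l:disk}
Let $M$ be a complex containing $D(W)$ such that no face of $M\setminus D(W)$
contains an inner vertex of $D(W)$.
\begin{enumerate}
\item If an edge $e$ of $W$ lies in only one triangle of $M$, then $M$ collapses
to the complex obtained by deleting $e$ and all inner faces of $D(W)$.
\item If a sequence of elementary collapses of $M$ removes some triangle of
$D(W)$, then the first such triangle is removed together with an edge of $W$ of
multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence for item~1 is given in Section~\ref{s:sequences}. For item~2, all
triangles of $D(W)$ are inner, so they lie in no tetrahedron. The first one to be
removed is therefore paired with an edge, and this edge lies in no other
triangle of $D(W)$. By the counts above, it is an edge of $W$ of multiplicity one.
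\end{proof}

\section{Construction of the reduction gadgets}
\label{s:construction}

Let $\Phi$ be a formula in conjunctive normal form with $n$ variables and $m\ge1$
clauses, each clause consisting of three literals on three different variables.
Satisfiability of such formulas is NP-complete; see~\cite{GJ79}. We take a
vertex $o$, two vertices $x,\bar x$ for each variable $x$, and two vertices
$a_c,b_c$ for each clause~$c$.

\heading{Clause gadget.}
For a clause $c=(\ell_1\vee\ell_2\vee\ell_3)$, let the \emph{rim} $R(c)$ be the
cycle with edges $oa_c$, $a_cb_c$, $b_co$, and let $P(c)$ be the path with edges
$\ell_1\ell_2$, $\ell_2\ell_3$. The clause gadget is
\[
K(c):=R(c)*P(c).
\]
It has six tetrahedra. Note that the triangle $oa_cb_c$ is not a face.

\heading{Variable gadget.}
Number the clauses $1,\dots,m$. For a variable $x$, consider the closed walk
\[
W_x:=(o,x,\bar x,x,\bar x,\ \ o,a_1,b_1,\ \ o,a_2,b_2,\ \ \dots,\ \ o,a_m,b_m).
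\]
The edge $x\bar x$ has multiplicity three. The other edges of $W_x$ are $ox$,
$o\bar x$ and all the rim edges, and they have multiplicity one. The variable
gadget is $D(W_x)$, with separate inner vertices for each $x$.

\heading{The complex.}
We set
\[
K(\Phi):=\bigcup_c K(c)\ \cup\ \bigcup_x D(W_x).
\]
This $3$-dimensional complex is generated by $6m$ tetrahedra and $3n(3m+5)$
triangles, so it can be built in polynomial time. Lemma~\ref{l:disk} applies to
each variable gadget. The clause gadgets behave as follows.

\begin{lemma}
\label{l:clause}
Let $c$ be a clause.
\begin{enumerate}
\item For every literal $\ell$ of $c$, the gadget $K(c)$ collapses to
$(R(c)*\ell)\cup(o*P(c))$. The faces removed belong to no other gadget.
\item Suppose that $K(\Phi)$ collapses to a complex $L$ containing $R(c)$. Then
each edge of $R(c)$ lies in a triangle of $L$ that belongs to a clause gadget.
Moreover, $o\ell\in L$ for some literal $\ell$ of $c$.
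\end{enumerate}
\end{lemma}

\begin{proof}
The sequence for item~1 is given in Section~\ref{s:sequences}.

For item~2, call a set $Z$ of triangles of the clause gadgets a \emph{membrane} if
the edges lying in an odd number of triangles of $Z$ are exactly the edges of
$R(c)$. We show that every complex in the sequence from $K(\Phi)$ to $L$ contains
a membrane. At the start, take the three triangles of $R(c)*\ell$ for any literal
$\ell$ of $c$.

Suppose that a step removes a triangle $\tau$ of the current membrane $Z$. If
$\tau$ were paired with an edge, this edge would lie in exactly one triangle of
$Z$. It would then be an edge of $R(c)$, but these are never removed. So $\tau$ is
paired with a tetrahedron $\rho$, which belongs to a clause gadget. Replace $Z$ by
its symmetric difference with the set of the four triangles of $\rho$. The result
is a membrane, since every edge lies in zero or two of these four triangles. It
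does not contain $\tau$, so it survives the step.

Thus $L$ contains a membrane, which proves the first assertion. In particular,
$oa_c$ lies in a triangle of $L$ from a clause gadget. Such a triangle has the
form $oa_c\ell$ with $\ell$ a literal of $c$, and so $o\ell\in L$.
\end{proof}

\section{Collapsibility of $K(\Phi)$}
\label{s:collapse}

To prove Theorem~\ref{t:main}, we show that satisfiability of $\Phi$ is
equivalent to collapsibility of $K(\Phi)$.

\heading{Satisfiable formulas.}
Take a satisfying assignment, and choose a true literal $\ell(c)$ in every
clause $c$.

\heading{Step 1.}
By Lemma~\ref{l:clause}~(1), collapse every $K(c)$ to
$(R(c)*\ell(c))\cup(o*P(c))$. These collapses are valid in $K(\Phi)$ and do not
interfere with each other, because each removed face belongs to only one gadget.

\heading{Step 2.}
An edge $\ell\ell'$ of a path $P(c)$ joins literals of different variables, so it
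is in no variable gadget. Hence it now lies only in the triangle $o\ell\ell'$,
even if it belongs to the paths of several clauses. Remove all these pairs
$(\ell\ell',o\ell\ell')$. The only triangles left from the clause gadgets are
those of the cones $R(c)*\ell(c)$.

\heading{Step 3.}
For each variable $x$, let $\ell\in\{x,\bar x\}$ be the false literal. It is the
apex of none of these cones, so $o\ell$ lies in just one triangle, which belongs
to $D(W_x)$. By Lemma~\ref{l:disk}~(1), remove $o\ell$ and all inner faces of
$D(W_x)$.

\heading{Step 4.}
What remains consists of the cones $R(c)*\ell(c)$, the edges $x\bar x$, and the
edges $o\ell$ for the true literals $\ell$. For each clause $c$, remove in turn
the pairs
\[
(a_cb_c,\ a_cb_c\ell(c)),\qquad (a_c\ell(c),\ oa_c\ell(c)),\qquad
(b_c\ell(c),\ ob_c\ell(c)).
\]
We are left with the edges $oa_c$ and $ob_c$ and, for each variable, a path of
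length two starting at $o$. This is a tree, so $K(\Phi)$ is collapsible.

\heading{Non-satisfiable formulas.}
We argue by contraposition. Fix a sequence of elementary collapses from
$K(\Phi)$ to a vertex, and let $L$ be the last complex in the sequence that
contains all rim edges. The next step removes some rim edge $e$. By
Lemma~\ref{l:clause}~(2), $e$ lies in a triangle of $L$ from a clause gadget. So
$e$ is removed together with that triangle, and it lies in no other triangle
of~$L$.

Let $x$ be any variable. The gadget $D(W_x)$ has a triangle containing $e$, and we
have just seen that this triangle is missing from $L$. By
Lemma~\ref{l:disk}~(2), an edge of $W_x$ of multiplicity one is missing from $L$ as
well. It is not a rim edge, so it is $ox$ or $o\bar x$.

Thus $L$ never contains both $ox$ and $o\bar x$, and there is an assignment that
makes every literal $\ell$ with $o\ell\in L$ true. By Lemma~\ref{l:clause}~(2),
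every clause has such a literal. Hence $\Phi$ is satisfiable. \qed

\section{Collapsing sequences}
\label{s:sequences}

It remains to list the two sequences used in Steps~1 and~3.

\begin{proof}[Proof of Lemma~\ref{l:disk}~(1)]
Shift the indices so that $e=w_0w_1$, and remove $(e,s_0)$. Then go around the
ring, removing the pairs
\[
(w_1u_0,t_0),\ (w_1u_1,s_1),\ (w_2u_1,t_1),\ \dots,\
(w_{k-1}u_{k-1},s_{k-1}),\ (w_0u_{k-1},t_{k-1}).
\]
Each of these edges is inner, and the other triangle containing it was removed
in the preceding step. Next remove $(u_iu_{i+1},u_iu_{i+1}z)$ for all $i$. The
remaining inner edges are $w_0u_0$ and the edges $zu_i$. They form a tree that
meets the rest of the complex only in $w_0$, and we collapse this tree to $w_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:clause}~(1)]
We shrink $P(c)$ to $\ell$ one leaf at a time. Let $p\ne\ell$ be a leaf of the
current path and let $q$ be its neighbor. Remove the pairs
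\[
(\sigma p,\ \sigma pq)\qquad\text{for }\sigma=a_cb_c,\ oa_c,\ ob_c,\ a_c,\ b_c,
\]
in this order. Each is an elementary collapse, since the faces of $R(c)$ properly
containing $\sigma$ come earlier in the list, and $q$ is the only neighbor of $p$
in the current path. After both vertices other than $\ell$ have been treated, we
have removed exactly the faces that contain $a_c$ or $b_c$ together with a
literal other than $\ell$. This leaves $(R(c)*\ell)\cup(o*P(c))$.

The removed faces lie in no other clause gadget, since they contain $a_c$ or
$b_c$. They lie in no variable gadget, since no walk $W_x$ has an edge joining
$a_c$ or $b_c$ to a literal.
\end{proof}

\section{Conclusion}

The same reduction gives the other hardness statements of~\cite{MF08,Tan16} on
collapsing to a point or to a graph.

\heading{Collapsing to a graph.}
The argument for non-satisfiable formulas needs only that some rim edge is
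removed. By Lemma~\ref{l:clause}~(2), this happens in every sequence that removes
all triangles. So $K(\Phi)$ collapses to a complex of dimension at most one
exactly when $\Phi$ is satisfiable. This reproves the theorem of Malgouyres and
Franc\'{e}s.

\heading{Higher dimensions.}
For fixed $d\ge4$, attach a $d$-simplex to $K(\Phi)$ at the vertex $o$, as
in~\cite{Tan16}. The simplex collapses to $o$ and contains no edge of $K(\Phi)$, so
both directions of the proof are unaffected. Hence collapsing a $d$-complex to a
point or to a graph is NP-complete for every $d\ge3$. Paolini~\cite{Pao18}
deduced from these cases that collapsing a $d$-complex to a $k$-complex is
NP-complete whenever $d\ge k+2$ and $(d,k)\ne(2,0)$.

\end{document}
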